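\documentclass{article}

\title{Element orders of isocategorical groups\\ via rotation of invariant tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\id}{{\rm id}}
\newcommand{\Hom}{\mathop\mathrm{Hom}\nolimits}
\newcommand{\Fix}{\mathop\mathrm{Fix}\nolimits}
\newcommand{\Mod}{\mathbf{Mod}}

\begin{document}

\maketitle

\begin{abstract}
  Shimizu proved that two finite groups whose module categories over a field are monoidally equivalent have the same number of elements of each order. We give a short elementary proof, uniform in the field. A monoidal equivalence respects the cyclic rotation of invariant tensors up to a central element $z$ of the group. One count of fixed points then shows both that $z = 1$ and that the equation $g^n = 1$ has equally many solutions in the two groups.
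\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $k$ a field. The left $kG$-modules form a $k$-linear monoidal category $\Mod(kG)$. Finite groups $G$ and $G'$ are called {\em $k$-isocategorical} if there is a $k$-linear monoidal equivalence $\Mod(kG) \to \Mod(kG')$. The equivalence is not required to respect the flip $v \otimes w \mapsto w \otimes v$, and such groups need not be isomorphic. They were classified over $\mathbb{C}$ by Etingof and Gelaki \cite{EG} and by Davydov \cite{Da}, and over any field by Galindo \cite{Ga}. Our purpose is to give a simple proof of the following result.

\begin{theorem}[Shimizu {\cite[Theorem~1.1]{Sh}}]
  \label{thm:main}
  Let $G$ and $G'$ be finite groups that are $k$-isocategorical for some field $k$. Then $G$ and $G'$ have equally many elements of order $n$, for every $n \ge 1$.
\end{theorem}

Shimizu's proof uses braid group representations on tensor powers of the Drinfeld double. Their invariance rests on the center construction, on Schauenburg's description of monoidal equivalences by biGalois objects, and on the cleftness of these objects. For $k$ algebraically closed of characteristic zero, Ng found another argument, recorded at the end of \cite{Sh}. It quotes the invariance of higher Frobenius-Schur indicators \cite{NS1,NS2}, which depends on the theorem that equivalences of pseudo-unitary fusion categories preserve the canonical pivotal structure. Kashina, Montgomery and Ng \cite{KMN} proved the invariance of indicators of finite-dimensional Hopf algebras over any field. These indicators lie in $k$, so in characteristic $p$ they count the solutions of $g^n = 1$ only modulo $p$.

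The proof below needs none of this theory. Beyond linear algebra and the definition of a monoidal equivalence, it uses only Lagrange's theorem and the orbit counting formula. We pull back the flip of $\Mod(kG')$ to $\Mod(kG)$ and observe that, on invariant tensors, it differs from the usual flip by a central element $z \in G$. Rotating the invariant tensors of a module which is free on both sides of the equivalence, we obtain
\begin{equation}
  \label{eq:main}
  \# \{ g \in G \mid g^n = z \} = \# \{ g' \in G' \mid g'^{\,n} = 1 \} \qquad (n \ge 1).
\end{equation}
The right hand side is never zero. Thus $z$ is a $|G|$-th power, that is, $z = 1$, and the theorem follows.

Several ingredients have earlier sources. Kashina, Sommerh\"auser and Zhu \cite{KSZ} expressed indicators as traces of the rotation of invariant tensors, and did the fixed point count for the regular representation with $z = 1$. Pulling back the flip is the starting point of \cite{EG}, and Meir and Szymik \cite{MS} use it in characteristic zero to study Adams operations. Up to conventions, $z$ is the Drinfeld element \cite{Dr} of the resulting triangular structure on $kG$, which is well known to be grouplike. The idea of handling positive characteristic by comparing permutation matrices is taken from \cite{Sh}. What we add is the observation that one can leave $z$ undetermined and let the count \eqref{eq:main} determine it; this is what makes both the Drinfeld double and the theorem on pivotal structures unnecessary. We do not discuss the results of \cite{Sh} on 3-manifolds.

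Section~\ref{sec:preliminaries} supplies the free module and the pulled-back flip. In Section~\ref{sec:rotation} we find $z$ and count fixed points, and in Section~\ref{sec:orders} we deduce Theorem~\ref{thm:main}. Appendix~\ref{sec:permutation} contains a short proof of the classical fact on permutation matrices that we need.

From now on we fix a $k$-linear monoidal equivalence $F: \Mod(kG) \to \Mod(kG')$. (The proof is the same if $F$ is given only on finite-dimensional modules.) Tensor products are over $k$, and we suppress the associativity and unit isomorphisms of vector spaces. We write $T_{V,W}: V \otimes W \to W \otimes V$ for the flip and $V^G$ for the space of $G$-invariants in $V$. Two linear operators are {\em similar} if a linear isomorphism intertwines them, and $\Fix(\sigma)$ is the number of fixed points of a permutation $\sigma$.

\section{Preliminaries}
\label{sec:preliminaries}

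\subsection{Free modules}

A $kG$-module is free precisely when it has a $k$-basis which $G$ permutes freely. Its rank is the number of orbits on that basis.

\begin{lemma}
  \label{lem:free}
  There is a $kG$-module $P$ such that $P$ and $F(P)$ are free of finite positive rank over $kG$ and $kG'$, respectively.
\end{lemma}

\begin{proof}
  Choose $Q$ with $F(Q) \cong kG'$ and put $P = kG \otimes Q$, so that $F(P) \cong F(kG) \otimes kG'$. The modules $Q$ and $F(kG)$ are nonzero and finite-dimensional, because an equivalence preserves length. If $\{ q_i \}$ and $\{ v_j \}$ are bases of them, then $\{ g \otimes g q_i \}_{g \in G, i}$ and $\{ g' v_j \otimes g' \}_{g' \in G', j}$ are bases of $P$ and $F(kG) \otimes kG'$, freely permuted by $G$ and $G'$.
\end{proof}

\subsection{The pulled-back flip}

We use the monoidal structure of $F$ to identify $F(k)$ with $k$, and $F(V_1 \otimes \cdots \otimes V_n)$ with $F(V_1) \otimes \cdots \otimes F(V_n)$. By the axioms of a monoidal functor, these identifications are natural and do not depend on the bracketing. As $F$ is fully faithful, there is a unique natural isomorphism of $kG$-modules
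\begin{equation*}
  c_{V,W}: V \otimes W \to W \otimes V \quad \text{with} \quad F(c_{V,W}) = T_{F(V), F(W)}.
\end{equation*}
It satisfies
\begin{equation}
  \label{eq:two-steps}
  c_{U \otimes V, W} = c_{V, W \otimes U} \circ c_{U, V \otimes W},
\end{equation}
since $F$ sends both sides to the map $u \otimes v \otimes w \mapsto w \otimes u \otimes v$ on $F(U) \otimes F(V) \otimes F(W)$.

\section{Rotation of invariant tensors}
\label{sec:rotation}

On invariant tensors, $c$ is described by a single element of $G$.

\begin{lemma}
  \label{lem:central}
  There is a central element $z$ of $G$ such that
  \begin{equation}
    \label{eq:central}
    c_{V,W}(f) = T_{V,W} \big( (z \otimes 1) f \big)
  \end{equation}
  for all $kG$-modules $V$, $W$ and all $f \in (V \otimes W)^G$.
\end{lemma}

\begin{proof}
  Write $c_{kG,kG}(1 \otimes 1) = \sum_{g,h \in G} r_{g,h} \, h \otimes g$ with $r_{g,h} \in k$. Naturality with respect to the maps $a \mapsto av$ and $a \mapsto aw$ out of $kG$ gives
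  \begin{equation*}
    c_{V,W}(v \otimes w) = \sum_{g,h} r_{g,h} \, hw \otimes gv.
  \end{equation*}
  For invariant $f$ we have $(g \otimes h) f = (gh^{-1} \otimes 1) f$. Hence \eqref{eq:central} holds with $z = \sum r_{g,h} \, gh^{-1} \in kG$. It remains to see that $z$ lies in the center of $G$.

  By \eqref{eq:central}, $c_{kG,kG}$ maps $\sum_g g \otimes g$ to $\sum_g g \otimes zg$, so the latter tensor is nonzero and invariant. Thus $z \ne 0$. Acting by $x \in G$ and comparing the terms with first factor $x$, we get $xz = zx$.

  Next apply \eqref{eq:two-steps}, with $U = V = W = kG$, to the invariant tensor $\sum_g g \otimes g \otimes g$. Writing $z = \sum_x a_x x$ and using \eqref{eq:central} three times, we find
  \begin{equation*}
    \sum_{g,x} a_x \, g \otimes xg \otimes xg = \sum_g g \otimes zg \otimes zg.
  \end{equation*}
  The terms with first factor $1$ give $\sum_x a_x \, x \otimes x = z \otimes z$. So $a_x^2 = a_x$ for all $x$, and $a_x a_y = 0$ for $x \ne y$. Since $z \ne 0$, this means $z \in G$.
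\end{proof}

Let $V$ be a $kG$-module, $t$ a central element of $G$, and $n \ge 1$. The {\em rotation twisted by $t$} is the operator $\rho_n(V, t)$ on $(V^{\otimes n})^G$ obtained by restricting the $kG$-linear map
\begin{equation*}
  v_1 \otimes v_2 \otimes \cdots \otimes v_n \mapsto v_2 \otimes \cdots \otimes v_n \otimes t v_1.
\end{equation*}
We use the same notation for $G'$.

\begin{lemma}
  \label{lem:count}
  Let $P$ be a free $kG$-module of finite rank $r$. Then $\rho_n(P, t)$ permutes a basis of $(P^{\otimes n})^G$, and it fixes exactly $r \cdot \# \{ g \in G \mid g^n = t \}$ members of this basis.
\end{lemma}

\begin{proof}
  Let $X$ be a basis of $P$ which $G$ permutes freely. The sums over the $G$-orbits in $X^n$ form a basis of $(P^{\otimes n})^G$, and $\rho_n(P, t)$ permutes them. The orbit of $(x_1, \dots, x_n)$ is fixed if and only if
  \begin{equation*}
    (x_2, \dots, x_n, t x_1) = (g x_1, \dots, g x_{n-1}, g x_n)
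  \end{equation*}
  for some $g \in G$. By freeness, such a $g$ is unique, and the equation says that $x_i = g^{i-1} x_1$ for all $i$ and $g^n = t$. So the tuples lying in fixed orbits correspond bijectively to the pairs $(x_1, g) \in X \times G$ with $g^n = t$. Finally, $|X| = r|G|$ and each orbit has $|G|$ elements.
\end{proof}

\section{Comparison of element orders}
\label{sec:orders}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $P$ as in Lemma~\ref{lem:free} and $z$ as in Lemma~\ref{lem:central}. Let $r, r' > 0$ be the ranks of $P$ and $F(P)$. For each $n \ge 1$, the functor $F$ gives a linear isomorphism
  \begin{equation*}
    (P^{\otimes n})^G = \Hom_{kG}(k, P^{\otimes n}) \longrightarrow \Hom_{kG'}(k, F(P)^{\otimes n}) = (F(P)^{\otimes n})^{G'}.
  \end{equation*}
  It turns composition with $c_{P, P^{\otimes (n-1)}}$ into composition with $T_{F(P), F(P)^{\otimes (n-1)}}$. The first of these operators is $\rho_n(P, z)$, by \eqref{eq:central}, and the second is $\rho_n(F(P), 1)$.

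  By Lemma~\ref{lem:count}, both operators are given by permutation matrices. Similar permutation matrices have the same number of fixed points over any field (Lemma~\ref{lem:Brauer}). Hence we have an equality of integers
  \begin{equation*}
    r \cdot \# \{ g \in G \mid g^n = z \} = r' \cdot \# \{ g' \in G' \mid g'^{\,n} = 1 \}.
  \end{equation*}
  The case $n = 1$ gives $r = r'$, and so \eqref{eq:main} holds. The right hand side of \eqref{eq:main} is positive, so the case $n = |G|$ gives $z = g^{|G|} = 1$ for some $g \in G$.

  Let $o_d(G)$ be the number of elements of order $d$ in $G$. With $z = 1$, equation \eqref{eq:main} reads $\sum_{d \mid n} o_d(G) = \sum_{d \mid n} o_d(G')$ for all $n \ge 1$. By induction on $n$, we get $o_n(G) = o_n(G')$.
\end{proof}

\begin{remark}
  The equality $z = 1$ is not a formal consequence of $c$ being a symmetry. If $G$ has order $2$ and ${\rm char}(k) \ne 2$, the sign rule for super vector spaces is a symmetry of $\Mod(kG)$ for which $z$ is the generator of $G$. It is the count that excludes this possibility, because the generator is not a square.
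\end{remark}

\appendix

\section{Fixed points of permutation matrices}
\label{sec:permutation}

In characteristic zero, the following lemma is immediate from the trace. In general it is a form of Brauer's permutation lemma \cite{Br}; see Kov\'acs \cite{Ko} and also \cite[Appendix~A]{Sh}. We prove it by the known device of counting cycles with fixed vectors. Let $M_\sigma$ denote the matrix over $k$ of a permutation $\sigma$ of a finite set.

\begin{lemma}
  \label{lem:Brauer}
  If $M_\sigma$ and $M_\tau$ are similar, then $\Fix(\sigma) = \Fix(\tau)$.
\end{lemma}

\begin{proof}
  The permutations $\sigma$ and $\tau$ have the same order $m$, and we use induction on $m$. A vector is fixed by $M_\sigma$ if and only if its coordinates are constant on each cycle of $\sigma$. So $\dim \ker(M_\sigma - \id)$ is the number of cycles of $\sigma$, and the orbit counting formula gives the equality of integers
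  \begin{equation*}
    \sum_{j = 1}^m \Fix(\sigma^j) = m \dim \ker(M_\sigma - \id) = m \dim \ker(M_\tau - \id) = \sum_{j = 1}^m \Fix(\tau^j).
  \end{equation*}
  If $\gcd(j, m) > 1$, then $M_{\sigma^j}$ and $M_{\tau^j}$ are similar and have order less than $m$, so these terms cancel by the induction hypothesis. Each remaining term, and there is at least one, equals $\Fix(\sigma)$ on the left and $\Fix(\tau)$ on the right.
\end{proof}

\end{document}
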